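\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{covppthm}{Theorem}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}[proposition]{Observation}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\R}{\mathsf{R}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\begin{document}
\title{Covering numbers and sparse families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Shelah's $\cov$ vs.\ $\pp$ theorem computes covering numbers from scales, provided that a set may be covered by infinitely many members of the covering family. Whether it extends to ordinary coverings remains open. We prove in ZFC the version for ordinary coverings in which scales are replaced by sparse families: for every regular uncountable $\kappa$ and every $\lambda\geq\kappa$, there is a cofinal family in $[\lambda]^{<\kappa}$ with at most $\kappa^{++}$ members below any given set. It follows that covering numbers obey the basic laws of exponentiation. In particular, if $\mu=\cf([\lambda]^{\aleph_0},\subseteq)$ for an uncountable $\lambda$, then $\cf([\mu]^{\aleph_0},\subseteq)=\mu$. We also construct almost free families of every size below the covering number.
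\end{abstract}
\maketitle

\section{Introduction}

The cofinality of $([\lambda]^{\aleph_0},\subseteq)$ is what remains of $\lambda^{\aleph_0}$ when the contribution of the continuum is removed, and one aim of pcf theory is to understand it for every $\lambda$. At $\aleph_\omega$ this cofinality is the length of a scale, and a good deal of structure follows from that fact. At a general $\lambda$, it is not known whether suitable scales exist. This paper shows that much of the structure is present regardless. Our starting point is Eisworth's refinement technique~\cite{eisworth}, which we adapt to a setting where no completeness is available.

\begin{definition}
The covering number $\cov(\lambda,\kappa,\theta,\sigma)$ is the least size of a family $\mathcal P\subseteq[\lambda]^{<\kappa}$ such that each member of $[\lambda]^{<\theta}$ is included in a union of fewer than $\sigma$ members of $\mathcal P$.
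\end{definition}

Throughout the paper, $\kappa$ is a fixed regular uncountable cardinal, and for $\lambda\geq\kappa$ we write
$$u(\lambda)=\cov(\lambda,\kappa,\kappa,2)=\cf([\lambda]^{<\kappa},\subseteq).$$
The main case is $\kappa=\aleph_1$. The function $u$ is monotone, $u(\lambda)\geq\lambda$, and $u(\kappa)=\kappa$. If $\lambda>\kappa$ and $\cf(\lambda)\geq\kappa$, then all members of $[\lambda]^{<\kappa}$ are bounded, so
\begin{equation}\label{hausdorff}
u(\lambda)=\lambda+\sup\{u(\nu):\kappa\leq\nu<\lambda\}.
\end{equation}
In particular, $u(\kappa^{+n})=\kappa^{+n}$ for $n<\omega$.

For singular $\mu$, the pseudopower $\pp_{\Gamma(\theta,\sigma)}(\mu)$ is the supremum of the true cofinalities of products $\prod B/J$. Here $B$ is a cofinal set of regular cardinals in $\mu$ with $|B|<\theta$, and $J$ is a proper $\sigma$-complete ideal containing the bounded subsets of $B$. The following form of Theorem~II.5.4 of~\cite{cardarith} connects the two notions; see~\cite{dichotomy} for this formulation and~\cite{eisworth} for a proof by refinements.

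\begin{covppthm}[Shelah]
If $\sigma$ and $\theta$ are regular and $\aleph_0<\sigma\leq\cf(\mu)<\theta<\mu$, then
$\cov(\mu,\mu,\theta,\sigma)=\pp_{\Gamma(\theta,\sigma)}(\mu)$.
\end{covppthm}

The hypothesis $\sigma>\aleph_0$ excludes ordinary coverings, and the $\cov$ vs.\ $\pp$ problem asks whether it can be dropped. Partial answers are known, for example when $\mu$ is not a fixed point of the $\aleph$-function; see Chapter~IX of~\cite{cardarith} and Section~1 of~\cite{problems}. We do not settle this problem. We prove its counterpart in which one forgets that a scale is increasing and remembers only that the ranges of its members are hard to cover.

\begin{definition}
Let $\chi\geq\kappa$. A sequence $\langle x_\alpha:\alpha<\tau\rangle$ of members of $[\lambda]^{<\kappa}$ is a \emph{$\chi$-sparse family of size $\tau$ on $\lambda$} if
$$|\{\alpha<\tau:x_\alpha\subseteq X\}|<\chi\quad\text{for every }X\in[\lambda]^{<\kappa}.$$
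\end{definition}

The term comes from Kojman, Milovich and Spadaro~\cite{kms}, who would say $(\chi,\kappa)$-sparse. For $\kappa=\aleph_1$, they used the equality of $\cov$ and $\pp$ at $\aleph_\omega$ to construct a cofinal $\aleph_4$-sparse family on $\aleph_\omega$. Our main result, Theorem~\ref{main}, gives such a family on every uncountable cardinal, and a cofinal $\kappa^{+3}$-sparse family for general $\kappa$. Thus $u(\lambda)$, defined as a minimum, is also the maximum size of a sparse family.

The closest earlier result for arbitrary $\lambda$ that we know is Theorem~3.1 of Shelah's~\cite{further}; see also Section~6 of~\cite{freesubsets}. It says that if $\tau$ is regular and $\lambda<\tau\leq u(\lambda)$, then some cardinal below $\tau$ carries a $\tau$-sparse family of size $\tau$. In Theorem~\ref{main} the degree of sparseness does not depend on $\tau$, and the applications rest on this.

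One application is the law $u(u(\lambda))=u(\lambda)$, the analogue of $(\lambda^\theta)^\theta=\lambda^\theta$. Pseudopowers satisfy a corresponding law, called inverse monotonicity. Gartside and Gilton~\cite{gg} consider cardinals with $\lambda<\lambda'<u(\lambda)<u(\lambda')$, for $\kappa=\aleph_1$, and observe that they would separate $\cov$ from $\pp$. We show that no such cardinals exist.

We need three standard facts from pcf theory. Write $\R(\rho,\tau)$ for the set of regular cardinals strictly between $\rho$ and $\tau$. If $A$ is a set of regular cardinals, then $J_{<\pi}[A]$ consists of those $B\subseteq A$ with $\pcf(B)\subseteq\pi$. Fix a sufficiently large regular $\Psi$ and a well-ordering $<^*$ of $H(\Psi)$. For regular uncountable $\rho$, a model $N\prec(H(\Psi),\in,<^*)$ is \emph{$\rho$-presentable} if $|N|=\rho$, $\rho+1\subseteq N$, and $N$ is the union of a continuous elementary chain $\langle M_i:i<\rho\rangle$ with $M_i\in M_j$ for $i<j$. Every element of $H(\Psi)$ belongs to such a model. We put $\Ch_N(a)=\sup(N\cap a)$.

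\begin{proposition}\label{pcffacts}
Let $A$ be a nonempty set of regular cardinals with $|A|<\min(A)$.
\begin{enumerate}
\item The cofinality of $\prod A$ in the pointwise order is $\max\pcf(A)$.
\item If $\pi\leq\max\pcf(A)$, then $J_{<\pi}[A]$ is a proper ideal, and any family of fewer than $\pi$ members of $\prod A$ has a strict upper bound modulo this ideal.
\item If $\rho$ is regular and uncountable and $|A|<\rho<\min(A)$, then
$$\mathcal H^\rho_A=\{\Ch_N\upharpoonright A:N\text{ is $\rho$-presentable and }A\in N\}$$
has cardinality at most $\max\pcf(A)$.
\end{enumerate}
\end{proposition}

All three are due to Shelah and are proved in Sections~3--5 of~\cite{am}. Part~(3) holds because each such $\Ch_N\upharpoonright A$ is the pointwise maximum of finitely many members of a fixed system of minimally obedient universal sequences \cite[Corollary~5.9]{am}. We set $\mathcal H^\rho_\varnothing=\{\varnothing\}$.

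Section~\ref{sec:refinements} contains the refinement argument. In Section~\ref{sec:sparse} we use it to build sparse families, and Section~\ref{sec:arithmetic} draws the arithmetical consequences. Section~\ref{sec:transversals} strengthens sparseness to the existence of transversals.

\section{Decompositions from refinements}\label{sec:refinements}

This section shows that, when the relevant products have small cofinality, every set of size $\rho$ splits into countably many pieces whose subsets of size less than $\kappa$ are easy to cover. Decompositions of this type were introduced by Shelah; see Claim~1.2 of~\cite{further}. We need a localized version, which we prove using the cells of~\cite{eisworth}.

Fix a regular $\rho\geq\kappa$ with $u(\rho)=\rho$, a cofinal family $\mathcal E\subseteq[\rho]^{<\kappa}$ of size $\rho$, and a cardinal $\tau>\rho$.

\begin{definition}
A \emph{cell} is a subset of $\tau$ of cardinality less than $\tau$. A cell $X$ is \emph{small} if $|X|\leq\rho$, \emph{medium} if $\cf(|X|)\leq\rho<|X|$, and \emph{large} if $\rho<\cf(|X|)$. A \emph{configuration} is a set $\mathcal X$ of fewer than $\kappa$ cells. We let $C^{\mathcal X}$ be the union of its small cells, and put
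$$A^{\mathcal X}=\{\cf(|X|):X\in\mathcal X\text{ is large}\}.$$
\end{definition}

Note that $|C^{\mathcal X}|\leq\rho$ and $A^{\mathcal X}\in[\R(\rho,\tau)]^{<\kappa}$. Each ordinal below $\tau$ is a cell, so each $p\in[\tau]^{<\kappa}$ is a configuration. For every cell $X$ that is not small, fix an increasing sequence $\langle X[\epsilon]:\epsilon<\cf(|X|)\rangle$ with union $X$ such that $|X[\epsilon]|<|X|$ for all $\epsilon$.

\begin{definition}
For a configuration $\mathcal X$, a function $h\in\prod A^{\mathcal X}$ and a set $e\in\mathcal E$, the configuration $\mathcal X\downarrow(h,e)$ consists of
\begin{itemize}
\item the small cells of $\mathcal X$,
\item the cells $X[\epsilon]$, where $X\in\mathcal X$ is medium and $\epsilon\in e\cap\cf(|X|)$, and
\item the cells $X[h(\cf(|X|))]$, where $X\in\mathcal X$ is large.
\end{itemize}
\end{definition}

We will follow $\rho$ points through a sequence of refinements. The functions used on the large cells then have domains of size $\rho$, and we have no bound on the number of such functions. However, if they are characteristic functions of presentable models, Proposition~\ref{pcffacts}(3) counts their restrictions to configurations. This turns out to be enough.

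\begin{lemma}[Decomposition lemma]\label{decomposition}
Let $\pi>\rho$ be regular, and suppose $\max\pcf(A)<\pi$ for every nonempty $A\in[\R(\rho,\tau)]^{<\kappa}$. Then we can assign to each $p\in[\tau]^{<\kappa}$ a family $\mathcal Q(p)\subseteq[\tau]^{<\kappa}$ of cardinality less than $\pi$ so that the following holds.

Suppose $Y\in[\tau]^{\leq\rho}$, the function $c:Y\to\tau$ satisfies $\gamma<c(\gamma)$ for all $\gamma\in Y$, and $\mathcal P\subseteq[\tau]^{<\kappa}$ has cardinality at most $\rho$. Then there are sets $Y_k$ with $Y=\bigcup_{k<\omega}Y_k$ such that, whenever $b\in[Y_k]^{<\kappa}$ and $c[b]\subseteq p\in\mathcal P$, some member of $\mathcal Q(p)$ includes $b$.
\end{lemma}

\begin{proof}
Let $\mathcal S(p)$ be the least set of configurations that contains $p$ and contains $\mathcal X\downarrow(h,e)$ whenever $\mathcal X\in\mathcal S(p)$, $h\in\mathcal H^\rho_{A^{\mathcal X}}$ and $e\in\mathcal E$. By Proposition~\ref{pcffacts}(3), each configuration has fewer than $\pi$ such successors. Since $\pi$ is regular and uncountable, $|\mathcal S(p)|<\pi$. For each $\mathcal X\in\mathcal S(p)$ choose a cofinal subset of $[C^{\mathcal X}]^{<\kappa}$ of size at most $\rho$, and let $\mathcal Q(p)$ be the union of these families. Then $|\mathcal Q(p)|<\pi$.

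Given $Y$, $c$ and $\mathcal P$, choose $\rho$-presentable models $N_0\in N_1\in\cdots$ such that $N_0$ contains $\kappa$, $\tau$, $Y$, $c$, $\mathcal P$, $\mathcal E$ and the assignment $X\mapsto\langle X[\epsilon]:\epsilon<\cf(|X|)\rangle$. An element of $N_k$ of size at most $\rho$ is a subset of $N_k$. Hence $Y$, $\mathcal P$ and $\mathcal E$ are subsets of $N_0$, and $N_k\subseteq N_{k+1}$.

For $\gamma\in Y$ we define cells $X^\gamma_k$ with $\gamma\in X^\gamma_k\in N_k$, starting from $X^\gamma_0=c(\gamma)$. Suppose $X=X^\gamma_k$ has been defined. If $X$ is small, put $X^\gamma_{k+1}=X$. Otherwise, let $\epsilon^\gamma_k$ be the least $\epsilon$ with $\gamma\in X[\epsilon]$, and put
$$X^\gamma_{k+1}=\begin{cases}X[\epsilon^\gamma_k]&\text{if $X$ is medium,}\\ X[\Ch_{N_k}(\cf(|X|))]&\text{if $X$ is large.}\end{cases}$$
In the large case we have $\epsilon^\gamma_k\in N_k$, so $\epsilon^\gamma_k\leq\Ch_{N_k}(\cf(|X|))<\cf(|X|)$. Thus $\gamma\in X^\gamma_{k+1}$ in every case. Also $X^\gamma_{k+1}\in N_{k+1}$, because it is definable from parameters in that model.

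The cardinalities $|X^\gamma_k|$ strictly decrease until a small cell is reached. Therefore $Y$ is the union of the sets
$$Y_k=\{\gamma\in Y:X^\gamma_k\text{ is small}\}.$$

Now suppose $b\in[Y_k]^{<\kappa}$ and $c[b]\subseteq p\in\mathcal P$. Choose $e\in\mathcal E$ containing $\epsilon^\gamma_j$ for all $\gamma\in b$ and $j<k$ such that $X^\gamma_j$ is medium. Put $\mathcal X_0=p$, and for $j<k$ put
$$\mathcal X_{j+1}=\mathcal X_j\downarrow(\Ch_{N_j}\upharpoonright A^{\mathcal X_j},e).$$
We have $p,e\in N_0$, so induction gives $\mathcal X_j\in N_j$. It follows that $A^{\mathcal X_j}\in N_j$, and hence that $\Ch_{N_j}\upharpoonright A^{\mathcal X_j}\in\mathcal H^\rho_{A^{\mathcal X_j}}$. Thus every $\mathcal X_j$ is in $\mathcal S(p)$. Comparing the two recursions shows that $X^\gamma_j\in\mathcal X_j$ for all $\gamma\in b$ and $j\leq k$. Consequently $b\subseteq C^{\mathcal X_k}$, and some member of $\mathcal Q(p)$ includes $b$.
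\end{proof}

\section{Constructing sparse families}\label{sec:sparse}

We build sparse families by induction on their size. Two elementary operations reduce the problem to regular sizes, and allow us to work on a larger underlying set.

\begin{observation}\label{operations}
\leavevmode
\begin{enumerate}
\item If there are a $\kappa$-sparse family of size $\eta$ on $\lambda$ and a $\chi$-sparse family of size $\tau$ on $\eta$, then there is a $\chi$-sparse family of size $\tau$ on $\lambda$.
\item If $\tau$ is singular and $\lambda$ carries $\kappa$-sparse families of all sizes less than $\tau$, then it carries one of size $\tau$.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), let $\langle x_\xi:\xi<\eta\rangle$ and $\langle y_\alpha:\alpha<\tau\rangle$ be the two families, and put $z_\alpha=\bigcup_{\xi\in y_\alpha}x_\xi$. If $z_\alpha\subseteq X\in[\lambda]^{<\kappa}$, then $y_\alpha$ is included in $\{\xi:x_\xi\subseteq X\}$, which belongs to $[\eta]^{<\kappa}$.

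For (2), write $\tau=\sum_{i<\cf(\tau)}\tau_i$ with each $\tau_i<\tau$. Take $\kappa$-sparse families $\langle z_i:i<\cf(\tau)\rangle$ and $\langle x^i_\alpha:\alpha<\tau_i\rangle$. Since $\kappa$ is regular, the sets $z_i\cup x^i_\alpha$ form a $\kappa$-sparse family.
\end{proof}

At a regular size $\tau$, the set chosen at stage $\gamma$ will be required to escape certain combinations of the earlier sets. The next definition describes which combinations must be anticipated.

\begin{definition}
A sequence $\langle\mathcal P_\gamma:\gamma<\tau\rangle$ of subsets of $[\tau]^{<\kappa}$ \emph{approaches} $Y\subseteq\tau$ if there are $c_i<\tau$, $\gamma_i\in Y$ and $p_i\in\mathcal P_{\gamma_i}$, for $i<\kappa$, such that
\begin{equation}\label{interleave}
c_i<\gamma_i<c_{i'}\ \text{ for }i<i'<\kappa,\qquad\text{and}\qquad\{c_j:j\leq i\}\subseteq p_i\ \text{ for }i<\kappa.
\end{equation}
\end{definition}

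The following lemma is a repackaging of Shelah's arguments concerning the ideal $I[\tau]$ from~\cite{advances}. Part~(3) is the club guessing argument of \cite[Lemma~2.19]{am}, whose effect at cofinality $\kappa^{+3}$ is used in~\cite{sv} and~\cite{kms}.

\begin{lemma}\label{approach}
Let $\tau>\kappa^{+3}$ be regular.
\begin{enumerate}
\item There is a sequence with $|\mathcal P_\gamma|\leq\tau$ for all $\gamma$ that approaches every subset of $\tau$ of order type $\kappa$.
\item If $\tau$ is the successor of a regular cardinal, we may require $|\mathcal P_\gamma|<\tau$ in (1).
\item There is a sequence with $|\mathcal P_\gamma|<\tau$ for all $\gamma$ that approaches every subset of $\tau$ of order type $\kappa^{+3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\delta<\tau$ of cofinality $\kappa$, fix a cofinal $L_\delta\subseteq\delta$ of order type $\kappa$. Suppose $Y$ has order type $\kappa$, and $L$ is a cofinal subset of $\sup(Y)$ such that $L\cap\gamma\in\mathcal P_\gamma$ for every $\gamma\in Y$. Then we obtain (\ref{interleave}) by alternately choosing $c_i\in L$ and $\gamma_i\in Y$, and putting $p_i=L\cap\gamma_i$. For (1), it therefore suffices to let every $\mathcal P_\gamma$ consist of the proper initial segments of all the sets $L_\delta$.

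For (2), let $\tau=\nu^+$. Write each $\gamma<\tau$ as the union of a continuous increasing sequence $\langle D_{\gamma,\xi}:\xi<\nu\rangle$ of sets of size less than $\nu$. Let $\mathcal P_\gamma$ consist of the sets
$$\{\beta\in D_{\gamma,\xi}:\otp(D_{\gamma,\xi}\cap\beta)\in L_\alpha\},$$
where $\xi<\nu$, $\otp(D_{\gamma,\xi})<\alpha<\nu$ and $\cf(\alpha)=\kappa$. Given $Y$ of order type $\kappa$, let $\delta=\sup(Y)$. As $\nu>\kappa$ is regular, there is $\xi<\nu$ such that $Y\subseteq D_{\delta,\xi}$ and $D_{\delta,\xi}\cap\gamma=D_{\gamma,\xi}$ for all $\gamma\in Y$. Let $\alpha=\otp(D_{\delta,\xi})$, and let $L$ be the image of $L_\alpha$ under the increasing enumeration of $D_{\delta,\xi}$. Then $L$ is cofinal in $\delta$, and $L\cap\gamma\in\mathcal P_\gamma$ for all $\gamma\in Y$.

For (3), we use Shelah's club guessing theorem \cite[Theorem~2.17]{am}. It gives a family $\mathcal G$ of $\kappa^{++}$ subsets of $\kappa^{++}$, each of order type $\kappa$, such that every club of $\kappa^{++}$ includes a member of $\mathcal G$. For each $\delta<\tau$ of cofinality $\kappa^{++}$, fix a club $C_\delta\subseteq\delta$ of order type $\kappa^{++}$ and a cofinal subset of $[C_\delta]^{<\kappa}$ of size $\kappa^{++}$. Let $\mathcal P_\gamma$ be the union of these cofinal families for $\delta<\gamma$. The families $\mathcal P_\gamma$ increase with $\gamma$ and have size less than $\tau$.

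Let $Y$ have order type $\kappa^{+3}$, and put $\delta^*=\sup(Y)$. We define a continuous increasing sequence $\langle\beta_\zeta:\zeta<\kappa^{++}\rangle$ below $\delta^*$, with $\beta_0=0$. Given $\beta_{\zeta'}$ for $\zeta'\leq\zeta$, consider the sets
$$w(S,\zeta)=\{\beta_{\zeta'}:\zeta'\in S,\ \zeta'\leq\zeta\}\qquad(S\in\mathcal G).$$
Since $\cf(\delta^*)>|\mathcal G|$, we can choose $\alpha_\zeta\in Y$ above $\beta_\zeta$ so large that, for each $S\in\mathcal G$, if $w(S,\zeta)$ is included in a member of $\bigcup_{\gamma<\delta^*}\mathcal P_\gamma$, then it is included in a member of $\mathcal P_{\alpha_\zeta}$. Put $\beta_{\zeta+1}=\alpha_\zeta+1$.

Let $\delta=\sup_{\zeta<\kappa^{++}}\beta_\zeta$, so that $\cf(\delta)=\kappa^{++}$ and $\delta+1<\delta^*$. Choose $S\in\mathcal G$ included in the club $\{\zeta:\beta_\zeta\in C_\delta\}$, and enumerate it increasingly as $\langle\zeta_i:i<\kappa\rangle$. Each $w(S,\zeta_i)$ belongs to $[C_\delta]^{<\kappa}$, so it is included in a member of $\mathcal P_{\delta+1}$. It is therefore included in some $p_i\in\mathcal P_{\alpha_{\zeta_i}}$. Now $c_i=\beta_{\zeta_i}$ and $\gamma_i=\alpha_{\zeta_i}$ satisfy (\ref{interleave}).
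\end{proof}

The next proposition is the induction step, and its proof is a dichotomy. If some product has large cofinality, we build an increasing sequence in that product, following Shelah and~\cite{kms}. If no product does, the decomposition lemma applies, and a direct diagonalization produces the family. The second case is in the spirit of \cite[Theorem~3.1]{further}.

\begin{proposition}\label{step}
Suppose $\kappa\leq\lambda<\tau\leq\pi\leq u(\lambda)$, where $\tau$ and $\pi$ are regular, and let $\chi\geq\kappa$ be a cardinal. Assume that
\begin{enumerate}
\item $\lambda$ carries $\kappa$-sparse families of all sizes less than $\tau$, and
\item $\langle\mathcal P_\gamma:\gamma<\tau\rangle$ approaches every subset of $\tau$ of order type $\chi$, and $|\mathcal P_\gamma|<\pi$ for all $\gamma$.
\end{enumerate}
Then $\lambda$ carries a $\chi$-sparse family of size $\tau$.
\end{proposition}

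\begin{proof}
\emph{Case 1: some nonempty $A\in[\R(\kappa,\tau)]^{<\kappa}$ has $\max\pcf(A)\geq\pi$.}

Let $J=J_{<\pi}[A]$ and $\eta=\sup(A)$, and note that $\eta<\tau$. Using Proposition~\ref{pcffacts}(2), recursively choose $f_\gamma\in\prod A$ for $\gamma<\tau$ so that $f_\gamma$ is strictly above, modulo $J$, each $f_\beta$ with $\beta<\gamma$ and each pointwise supremum
$$\sup\{f_\beta:\beta\in p\cap\gamma\}\qquad(p\in\mathcal P_\gamma).$$
These suprema belong to $\prod A$ because $|p|<\kappa<\min(A)$.

We claim that $\langle\ran(f_\gamma):\gamma<\tau\rangle$ is $\chi$-sparse on $\eta$. If not, there are $X\in[\eta]^{<\kappa}$ and $Y\subseteq\tau$ of order type $\chi$ such that $\ran(f_\gamma)\subseteq X$ for all $\gamma\in Y$. Take $c_i$, $\gamma_i$ and $p_i$ as in (\ref{interleave}), and put $h_i=\sup\{f_{c_j}:j\leq i\}$. Then
$$h_i<_Jf_{\gamma_i}<_Jf_{c_{i+1}}\leq h_{i+1},$$
so there is $a_i\in A$ with $h_i(a_i)<f_{\gamma_i}(a_i)<h_{i+1}(a_i)$. For some $a\in A$, the set $I=\{i<\kappa:a_i=a\}$ has size $\kappa$. If $i<i'$ are in $I$, then
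$$f_{\gamma_i}(a)<h_{i+1}(a)\leq h_{i'}(a)<f_{\gamma_{i'}}(a).$$
This gives $\kappa$ distinct members of $X$, a contradiction. Assumption~(1) and Observation~\ref{operations}(1) now transfer the family from $\eta$ to $\lambda$.

\medskip
\emph{Case 2: otherwise.}

Apply Lemma~\ref{decomposition} with $\rho=\kappa$ to obtain the families $\mathcal Q(p)$. Recursively choose $x_\gamma\in[\lambda]^{<\kappa}$ for $\gamma<\tau$ such that
\begin{equation}\label{escape}
x_\gamma\not\subseteq\bigcup\{x_\beta:\beta\in q\cap\gamma\}\qquad\text{for all }p\in\mathcal P_\gamma\text{ and }q\in\mathcal Q(p).
\end{equation}
This is possible: the unions on the right belong to $[\lambda]^{<\kappa}$, and there are fewer than $\pi\leq u(\lambda)$ of them.

Suppose the resulting family is not $\chi$-sparse. Then there are $X\in[\lambda]^{<\kappa}$ and $Y\subseteq\tau$ of order type $\chi$ such that $x_\gamma\subseteq X$ for all $\gamma\in Y$. Take $c_i$, $\gamma_i$ and $p_i$ as in (\ref{interleave}). Apply the conclusion of Lemma~\ref{decomposition} to the set $\{\gamma_i:i<\kappa\}$, the function $c(\gamma_i)=c_{i+1}$, and the family $\mathcal P=\{p_i:i<\kappa\}$. Since $\kappa$ is regular and uncountable, one of the pieces $Y_k$ has size $\kappa$.

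The union of the sets $x_\beta$ for $\beta\in Y_k$ is included in $X$. So there is $b\in[Y_k]^{<\kappa}$ with
$$\bigcup_{\beta\in b}x_\beta=\bigcup_{\beta\in Y_k}x_\beta.$$
Choose $\gamma_i\in Y_k$ above all members of $b$. If $\gamma_j\in b$, then $j+1\leq i$, so $c[b]\subseteq p_i$. Hence $b\subseteq q$ for some $q\in\mathcal Q(p_i)$, and
$$x_{\gamma_i}\subseteq\bigcup_{\beta\in b}x_\beta\subseteq\bigcup\{x_\beta:\beta\in q\cap\gamma_i\}.$$
Since $p_i\in\mathcal P_{\gamma_i}$, this contradicts (\ref{escape}).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Suppose $\kappa$ is regular and uncountable, and $\lambda\geq\kappa$.
\begin{enumerate}
\item For every $\tau<u(\lambda)$ there is a $\kappa$-sparse family of size $\tau$ on $\lambda$.
\item There is a $\kappa^{+3}$-sparse family of size $u(\lambda)$ on $\lambda$ that is cofinal in $[\lambda]^{<\kappa}$.
\item If $u(\lambda)$ is singular or the successor of a regular cardinal, then the family in (2) can be taken to be $\kappa$-sparse.
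\item If $\lambda\geq\kappa^{++}$, then $u(\lambda)$ is the maximum size of a $\kappa^{+3}$-sparse family on $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Singletons form a $\kappa$-sparse family of any size $\tau\leq\lambda$. Note also that if $\lambda<\tau\leq u(\lambda)$, then $\lambda\geq\kappa^{+\omega}$ by (\ref{hausdorff}), so $\tau>\kappa^{+3}$.

We prove (1) by induction on $\tau>\lambda$. If $\tau$ is singular, use Observation~\ref{operations}(2). If $\tau$ is regular, apply Proposition~\ref{step} with $\pi=\tau^+$, $\chi=\kappa$, and the sequence from Lemma~\ref{approach}(1).

For (2) and (3), let $\tau=u(\lambda)$. If $\tau=\lambda$, or if $\tau$ is singular, the preceding arguments give a $\kappa$-sparse family of size $\tau$. If $\tau>\lambda$ is regular, apply Proposition~\ref{step} with $\pi=\tau$. Lemma~\ref{approach}(3) allows $\chi=\kappa^{+3}$, and Lemma~\ref{approach}(2) allows $\chi=\kappa$ when $\tau$ is the successor of a regular cardinal. Let $\langle x_\alpha:\alpha<\tau\rangle$ be the family obtained, and let $\{z_\alpha:\alpha<\tau\}$ be cofinal in $[\lambda]^{<\kappa}$. Then $\langle x_\alpha\cup z_\alpha:\alpha<\tau\rangle$ is cofinal and is at least as sparse.

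For (4), each member of a $\kappa^{+3}$-sparse family is included in some $z_\alpha$, and each $z_\alpha$ accounts for at most $\kappa^{++}$ indices. So the family has size at most $u(\lambda)\cdot\kappa^{++}=u(\lambda)$, and (2) shows that this bound is attained.
\end{proof}

Some exception in (3) is unavoidable. Let $\kappa=\aleph_1$ and assume GCH together with Chang's conjecture $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$, which is consistent relative to large cardinals~\cite{lms}. Then $u(\aleph_\omega)=\aleph_{\omega+1}$, and among any $\aleph_{\omega+1}$ countable subsets of $\aleph_\omega$ there are uncountably many with countable union. This obstruction is discussed in~\cite{kms}.

The motivation in~\cite{kms} was topological. The \emph{Noetherian type} of a space is the least infinite $\chi$ for which there is a base such that each nonempty open set is included in fewer than $\chi$ basic sets. The following bound was proved there for $\lambda=\aleph_\omega$.

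\begin{corollary}
For every uncountable $\lambda$, the space $2^\lambda$ with the countable box topology has Noetherian type at most $\aleph_4$.
\end{corollary}

\begin{proof}
Take $\kappa=\aleph_1$ and a family as in Theorem~\ref{main}(2). The cylinders $[s]$ whose domains belong to this family form a base. A nonempty open set includes some cylinder $[t]$ with countable domain, and $[t]\subseteq[s]$ holds only if $s\subseteq t$. There are at most $\aleph_3$ such basic sets $[s]$.
\end{proof}

\section{The arithmetic of covering numbers}\label{sec:arithmetic}

The classical computation of $\lambda^\theta$, due to Bukovsk\'y and Jech, passes to the least $\mu$ with $\mu^\theta\geq\lambda$ and uses $(\mu^\theta)^\theta=\mu^\theta$. Theorem~\ref{main} provides that identity for covering numbers, and the same computation can then be carried out. The relevant cardinals $\mu$ are the following.

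\begin{definition}
A cardinal $\mu$ is a \emph{base} for $\kappa$ if $\cf(\mu)<\kappa<\mu$ and $u(\nu)<\mu$ whenever $\kappa\leq\nu<\mu$.
\end{definition}

\begin{theorem}\label{arithmetic}
Suppose $\kappa$ is regular and uncountable, and $\lambda\geq\kappa$.
\begin{enumerate}
\item $u(u(\lambda))=u(\lambda)$. Hence $u$ is constant on the interval $[\lambda,u(\lambda)]$.
\item If $u(\lambda)>\lambda$, then there is a base $\mu\leq\lambda$ such that
$$u(\lambda)=u(\mu)=\cov(\mu,\mu,\theta^+,\theta),\qquad\text{where }\theta=\cf(\mu).$$
If $\theta>\aleph_0$, this cardinal is $\pp_{\Gamma(\theta^+,\theta)}(\mu)$.
\item $\cov(\lambda,\kappa,\kappa,2)=\cov(\lambda,\kappa,\aleph_1,2)+\cov(\lambda,\kappa,\kappa,\aleph_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), we may assume $u(\lambda)>\lambda$, so that $\lambda>\kappa^{++}$. Let $\tau=u(\lambda)$, and let $\langle x_\alpha:\alpha<\tau\rangle$ be cofinal and $\kappa^{+3}$-sparse. For $\beta<\tau$ put
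$$I_\beta=\{\alpha<\tau:x_\alpha\subseteq x_\beta\},$$
so $|I_\beta|\leq\kappa^{++}$. If $b\in[\tau]^{<\kappa}$, then $\bigcup_{\alpha\in b}x_\alpha$ is included in some $x_\beta$, and thus $b\subseteq I_\beta$. Each $[I_\beta]^{<\kappa}$ has cofinality at most $u(\kappa^{++})=\kappa^{++}$. Therefore $u(\tau)\leq\tau\cdot\kappa^{++}=\tau$. The second assertion follows by monotonicity.

For (2), let $\mu\geq\kappa$ be least with $u(\mu)\geq\lambda$. By (1), we have $u(\mu)=u(\lambda)>\lambda\geq\mu$. If $\kappa\leq\nu<\mu\leq u(\nu)$, then (1) gives $u(\nu)=u(\mu)\geq\lambda$, contrary to minimality. So $u(\nu)<\mu$ whenever $\kappa\leq\nu<\mu$. Since $u(\mu)>\mu$, we have $\mu>\kappa$, and (\ref{hausdorff}) gives $\theta=\cf(\mu)<\kappa$. Thus $\mu$ is a base.

A cofinal subset of $[\mu]^{<\kappa}$ shows that $\cov(\mu,\mu,\theta^+,\theta)\leq u(\mu)$. For the converse, let $\langle\mu_i:i<\theta\rangle$ be an increasing sequence of cardinals above $\kappa$ with limit $\mu$. As $\mu$ is a base, there is $\mathcal D\subseteq[\mu]^{<\kappa}$ of size $\mu$ that includes a cofinal subset of each $[\mu_i]^{<\kappa}$. Identifying $\mathcal D$ with $\mu$, let $\mathcal P\subseteq[\mathcal D]^{<\mu}$ witness $\cov(\mu,\mu,\theta^+,\theta)$.

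Given $x\in[\mu]^{<\kappa}$, choose $d_i\in\mathcal D$ with $x\cap\mu_i\subseteq d_i$ for $i<\theta$. Fewer than $\theta$ members of $\mathcal P$ cover $\{d_i:i<\theta\}$, so a single $Z\in\mathcal P$ contains $d_i$ for unboundedly many $i$. Then $x\subseteq\bigcup Z$. The set $\bigcup Z$ has size less than $\mu$, so $[\bigcup Z]^{<\kappa}$ has cofinality less than $\mu$. It follows that $u(\mu)\leq|\mathcal P|\cdot\mu$, and since $u(\mu)>\mu$, we get $u(\mu)\leq|\mathcal P|$. The last assertion of (2) is Shelah's theorem from the introduction.

For (3), both summands are at most $u(\lambda)$, and the first is at least $\lambda$. So we may assume $u(\lambda)>\lambda$ and take $\mu$ and $\theta$ as in (2). Intersecting covering families with $\mu$ shows that $\cov(\mu,\mu,\theta^+,\theta)$ is at most the first summand if $\theta=\aleph_0$, and at most the second if $\theta>\aleph_0$.
\end{proof}

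Part (3) is a counterpart, for ordinary coverings, of the sum formulas that Eisworth obtains for uncountable $\sigma$ in~\cite{dichotomy}. Part (1) also has a structural form. Recall that a map between directed sets is a Tukey map if preimages of bounded sets are bounded.

\begin{corollary}
If $\kappa\leq\lambda\leq\tau<u(\lambda)$, then $[\lambda]^{<\kappa}$ and $[\tau]^{<\kappa}$ are Tukey equivalent.
\end{corollary}

\begin{proof}
The inclusion of $[\lambda]^{<\kappa}$ in $[\tau]^{<\kappa}$ is a Tukey map. If $\langle x_\alpha:\alpha<\tau\rangle$ is $\kappa$-sparse on $\lambda$, then $b\mapsto\bigcup_{\alpha\in b}x_\alpha$ is a Tukey map in the other direction.
\end{proof}

\section{Coverings and transversals}\label{sec:transversals}

By Theorem~\ref{arithmetic}, every value $u(\lambda)>\lambda$ is already attained at a base $\mu$. At a base, the decomposition lemma applies to sets of any size below $\mu$, and this yields a stronger conclusion than sparseness. Fix a base $\mu$, and let $\theta=\cf(\mu)$.

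\begin{definition}
Given a family $\langle x_\alpha:\alpha<\tau\rangle$, a \emph{transversal} for $Y\subseteq\tau$ is a one-to-one function $t$ on $Y$ with $t(\alpha)\in x_\alpha$ for all $\alpha\in Y$. The family is \emph{$\mu^+$-free} if every $Y\in[\tau]^{\leq\mu}$ has a transversal.
\end{definition}

A $\mu^+$-free family in $[\mu]^{<\kappa}$ is $\kappa$-sparse, so its size is at most $u(\mu)$. Shelah constructs free families of every size below the pseudopower in Chapter~II of~\cite{cardarith}. Recently he has shown that a strong limit singular $\mu$ carries free families of sequences of every size below $2^\mu$, even when $\cf(\mu)=\aleph_0$ \cite[Theorem~4.1]{boxes}. The next theorem, stated in terms of transversals, makes no assumption about exponentiation. For example, it applies below the continuum.

\begin{theorem}\label{free}
If $\mu$ is a base for $\kappa$ and $\tau<u(\mu)$, then there is a $\mu^+$-free family of size $\tau$ in $[\mu]^{<\kappa}$.
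\end{theorem}

\begin{proof}
We argue by induction on $\tau$, identifying infinite cardinals with their finite powers. For $\tau\leq\mu$, use singletons. The two operations of Observation~\ref{operations} have analogues here. If $\langle x_\xi:\xi<\eta\rangle$ and $\langle y_\alpha:\alpha<\tau\rangle$ are $\mu^+$-free and each $y_\alpha\subseteq\eta$, then composing transversals shows that the sets $\bigcup_{\xi\in y_\alpha}x_\xi$ form a $\mu^+$-free family. If $\langle z_i:i<\cf(\tau)\rangle$ and all the families $\langle x^i_\alpha:\alpha<\tau_i\rangle$ are $\mu^+$-free, then so is the family of products $z_i\times x^i_\alpha$. This takes care of singular $\tau$.

Let $\tau>\mu$ be regular. It suffices to find an infinite $\eta<\tau$ and sets $y_\gamma\in[\eta]^{<\kappa}$, for $\gamma<\tau$, such that
\begin{equation}\label{weakfree}
\text{each }Y\in[\tau]^{<\mu}\text{ is a countable union of sets that have transversals.}
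\end{equation}
Indeed, each $Y\in[\tau]^{\leq\mu}$ is then a union of $\theta$ sets that have transversals. So $\langle y_\gamma\times\theta:\gamma<\tau\rangle$ is $\mu^+$-free, and the induction hypothesis and the first operation transfer it to $\mu$.

\medskip
\emph{Case 1: some nonempty $A\in[\R(\kappa,\tau)]^{<\kappa}$ has $\max\pcf(A)>\tau$.}

Here we follow Shelah's construction of free scales. Let $J=J_{<\tau^+}[A]$. Suppose $\kappa\leq\nu<\mu$ and $B=\{a\in A:a\leq\nu\}$ is nonempty. The functions $a\mapsto\sup(X\cap a)$, for $X$ in a cofinal subset of $[\nu]^{<\kappa}$, are cofinal in $\prod B$. By Proposition~\ref{pcffacts}(1), $\max\pcf(B)\leq u(\nu)<\mu$. Thus $J$ contains every subset of $A$ that is bounded below $\mu$.

For each limit $\delta<\tau$ with $\cf(\delta)<\mu$, fix a cofinal $C_\delta\subseteq\delta$ of order type $\cf(\delta)$. Recursively choose $f_\gamma\in\prod A$ for $\gamma<\tau$ strictly above, modulo $J$, all $f_\beta$ with $\beta<\gamma$ and all the functions
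$$h_{\delta,\gamma}(a)=\begin{cases}\sup\{f_\beta(a):\beta\in C_\delta\cap\gamma\}&\text{if }a>\cf(\delta),\\0&\text{otherwise.}\end{cases}$$
At most $\tau$ functions must be bounded at each stage, so this is possible.

We claim that for every $Y\in[\tau]^{<\mu}$ there are sets $s_\gamma\in J$, for $\gamma\in Y$, such that $f_\beta(a)<f_\gamma(a)$ whenever $\beta<\gamma$ are in $Y$ and $a\in A\setminus(s_\beta\cup s_\gamma)$. The proof is by induction on $\otp(Y)$, the empty set being trivial. If $Y$ has a maximum $\gamma$, take sets $s_\beta$ for $Y\cap\gamma$, add $\{a:f_\beta(a)\geq f_\gamma(a)\}$ to each $s_\beta$, and put $s_\gamma=\varnothing$.

Otherwise, let $\delta=\sup(Y)$, and for $\gamma\in Y$ let $\gamma'$ be the least member of $C_\delta$ above $\gamma$. Each fiber of $\gamma\mapsto\gamma'$ is bounded in $Y$, so the induction hypothesis gives sets $s_\gamma$ that work within each fiber. Enlarge them within $J$ so that, for $a\notin s_\gamma$,
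$$a>\cf(\delta)\qquad\text{and}\qquad h_{\delta,\gamma}(a)<f_\gamma(a)<f_{\gamma'}(a).$$
Suppose $\beta<\gamma$ lie in different fibers and $a\notin s_\beta\cup s_\gamma$. Then $f_\beta(a)<f_{\beta'}(a)$ and $\beta'\leq\gamma$. If $\beta'<\gamma$, we also have $f_{\beta'}(a)\leq h_{\delta,\gamma}(a)<f_\gamma(a)$. In either case $f_\beta(a)<f_\gamma(a)$, and the claim follows.

Let $\eta=\sup(A)<\tau$, and let $y_\gamma\subseteq(\eta+1)\times\eta$ be the graph of $f_\gamma$. Given $Y$ and the sets $s_\gamma$, choose $a_\gamma\in A\setminus s_\gamma$. Then $\gamma\mapsto(a_\gamma,f_\gamma(a_\gamma))$ is a transversal for $Y$, so (\ref{weakfree}) holds.

\medskip
\emph{Case 2: otherwise.}

If $\kappa\leq\nu<\mu$, then $\rho=u(\nu)^+$ is a regular cardinal below $\mu$, and $u(\rho)=\rho$ by Theorem~\ref{arithmetic}(1) and (\ref{hausdorff}). These cardinals are cofinal in $\mu$. For each such $\rho$, apply Lemma~\ref{decomposition} with $\pi=\tau^+$ to obtain families $\mathcal Q_\rho(p)$. Let $\mathcal Q$ be the union of the families $\mathcal Q_\rho(\{\delta\})$ over all such $\rho$ and all $\delta<\tau$. Since $|\mathcal Q|\leq\tau<u(\mu)$, we can recursively choose $y_\gamma\in[\mu]^{<\kappa}$ such that
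\begin{equation}\label{escapetwo}
y_\gamma\not\subseteq\bigcup\{y_\beta:\beta\in q\cap\gamma\}\qquad\text{for all }q\in\mathcal Q.
\end{equation}

Given $Y\in[\tau]^{<\mu}$, choose one of our cardinals $\rho\geq|Y|$ and an ordinal $\delta<\tau$ above all members of $Y$. Use Lemma~\ref{decomposition} with $c$ constantly $\delta$ and $\mathcal P=\{\{\delta\}\}$. This gives $Y=\bigcup_{k<\omega}Y_k$, where each member of $[Y_k]^{<\kappa}$ is included in a member of $\mathcal Q$.

Let $\gamma\in Y_k$. If $y_\gamma$ were covered by the sets $y_\beta$ with $\beta\in Y_k\cap\gamma$, then fewer than $\kappa$ of them would suffice, contrary to (\ref{escapetwo}). We may therefore choose
$$t(\gamma)\in y_\gamma\setminus\bigcup\{y_\beta:\beta\in Y_k\cap\gamma\}.$$
The function $t$ is a transversal for $Y_k$, so (\ref{weakfree}) holds with $\eta=\mu$.
\end{proof}

\section{Conclusion}

The proofs of Theorems~\ref{main} and~\ref{free} never decide whether the covering number is accounted for by scales. Where a product of large cofinality exists, it supplies the desired family. Where none exists, the refinement argument gives enough covering on countably many pieces to build the family directly. A gap between $\cov$ and $\pp$ would therefore have no effect on the existence of these families, or on the laws in Theorem~\ref{arithmetic}.

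What we have not done is to arrange the families into increasing sequences. By Theorem~\ref{arithmetic}(2), the only values of $u$ still awaiting a description by pseudopowers are those attained at a base of countable cofinality. We also leave open whether $\kappa^{+3}$ can be lowered in Theorem~\ref{main}(2), and whether the results extend to $\cov(\lambda,\kappa,\theta,2)$ for $\theta<\kappa$. The obstacle to the latter extension is the hypothesis $u(\rho)=\rho$ in the decomposition lemma.

\begin{thebibliography}{99}

\bibitem{am} U.~Abraham and M.~Magidor, \emph{Cardinal arithmetic}, Handbook of Set Theory, Springer, Dordrecht, 2010, 1149--1227.

\bibitem{dichotomy} T.~Eisworth, \emph{The pseudopower dichotomy}, arXiv:2101.12687.

\bibitem{eisworth} T.~Eisworth, \emph{Covering numbers and pcf theory}, arXiv:2611.17157.

\bibitem{gg} P.~Gartside and T.~Gilton, \emph{The cofinality of generating families}, arXiv:2602.02211.

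\bibitem{kms} M.~Kojman, D.~Milovich and S.~Spadaro, \emph{Noetherian type in topological products}, Israel J. Math. \textbf{202} (2014), 195--225; arXiv:1012.3966.

\bibitem{lms} J.-P.~Levinski, M.~Magidor and S.~Shelah, \emph{Chang's conjecture for $\aleph_\omega$}, Israel J. Math. \textbf{69} (1990), 161--172.

\bibitem{sv} A.~Sharon and M.~Viale, \emph{Some consequences of reflection on the approachability property}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4201--4212.

\bibitem{advances} S.~Shelah, \emph{Advances in cardinal arithmetic}, Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, 355--383; arXiv:0708.1979.

\bibitem{cardarith} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem{further} S.~Shelah, \emph{Further cardinal arithmetic}, Israel J. Math. \textbf{95} (1996), 61--114.

\bibitem{problems} S.~Shelah, \emph{On what I do not understand (and have something to say): Part I}, Fund. Math. \textbf{166} (2000), 1--82.

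\bibitem{freesubsets} S.~Shelah, \emph{PCF and infinite free subsets in an algebra}, Arch. Math. Logic \textbf{41} (2002), 321--359.

\bibitem{boxes} S.~Shelah, \emph{Super black boxes revisited}, arXiv:2602.09592.

\end{thebibliography}

\end{document}
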